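# The pinning transition on a defect line in subcritical percolation and random-cluster models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study subcritical Bernoulli percolation on $\mathbb Z^d$, and more generally the random-cluster model with $q\ge1$, with a modified edge parameter along a coordinate axis. In every dimension $d\ge 2$ we find the sharp asymptotics of the inverse correlation length at the pinning threshold, and of the two-point function at and below the threshold. In particular, the transition is of first order if and only if $d\ge6$. This answers questions of Friedli, Ioffe and Velenik and proves two conjectures of Ott and Velenik.

## 1. Introduction

Fix $d\ge2$, $q\ge1$ and $0<p<p_c(q,d)$. Let $\mathcal L$ be the set of edges on the first coordinate axis. For $s\in[0,1)$, let $\phi_s$ be the random-cluster measure on $\mathbb Z^d$ with cluster weight $q$, edge parameter $s$ on $\mathcal L$, and edge parameter $p$ elsewhere. For $q=1$ this is the percolation measure $\mathbb P_{p,p'}$ of [FIV], with $s=p'$. Put

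$$\tau_s(n)=\phi_s(0\leftrightarrow n\mathbf e_1),\qquad \xi(s)=-\lim_{n\to\infty}\frac1n\log\tau_s(n),\qquad \xi=\xi(p),\qquad f(s)=\xi-\xi(s).$$

For integer $q\ge2$, $\tau_s(n)$ is a constant multiple of the two-point function of the Potts model with a line of modified couplings.

### Previous results

The following was proved by Friedli, Ioffe and Velenik [FIV] for $q=1$, and by Ott and Velenik [OV] for all $q\ge1$.

- There is $s_c\in[p,1)$ such that $f(s)=0$ if and only if $s\le s_c$. One has $s_c=p$ for $d=2,3$, and $s_c>p$ for $d\ge4$.
- As $\varepsilon=s-s_c\downarrow0$, one has $c\varepsilon^2\le f\le C\varepsilon^2$ for $d=2$, and $e^{-C/\varepsilon}\le f\le e^{-c/\varepsilon}$ for $d=3$.
- For $s>s_c$, the function $f$ is analytic and $\tau_s(n)e^{\xi(s)n}$ has a positive limit.

For $s=p$ one has the Ornstein–Zernike asymptotics $\tau_p(n)\sim Cn^{-(d-1)/2}e^{-\xi n}$ [CCC, CI, CIV]. The planar Ising case $d=q=2$ was solved exactly in [MP].

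The behaviour of $f$ at $s_c$ for $d\ge4$, and the asymptotics of $\tau_s(n)$ for $s\le s_c$, are posed as open problems in [FIV, (P1)] and [OV, §1.3]. The latter paper conjectures orders of magnitude by analogy with random walk pinning [Gi]. Remark 1.2 of [FIV] asks whether $f$ continues analytically across $s_c$ when $d=2$.

### New results

Define

$$\zeta(t)=\begin{cases}t^{|d-3|/2},&d\text{ even},\\ 1/\log(1/t),&d=3,\\ t^{(d-3)/2}\log(1/t),&d\ge5\text{ odd}.\end{cases}$$

**Theorem 1.** There is $c_*=c_*(d,p,q)>0$ such that the following holds as $\varepsilon=s-s_c\downarrow0$.

1. If $d=2$ or $d=4$, then $f$ is given by a convergent power series in $\varepsilon$, and $f=c_*\varepsilon^2+O(\varepsilon^3)$.
2. If $d=3$, then $f=c_*e^{-2/(\gamma\varepsilon)}(1+O(\varepsilon))$.
3. If $d=5$, then $f\sim c_*\varepsilon/\log(1/\varepsilon)$.
4. If $d\ge6$, then $f=g(\varepsilon)+(c_{**}+o(1))\zeta(\varepsilon)$, where $c_{**}\neq0$ and $g(\varepsilon)=c_*\varepsilon+O(\varepsilon^2)$ is analytic at $0$.

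For $d=2$ one has $c_*=\gamma^2/\pi$. The constant $\gamma\in(0,\infty)$ is given by the following limits, which exist:

$$\gamma=\lim_{n\to\infty}\frac{\partial_s\log\tau_s(n)|_{s=p}}{\sqrt n}\quad(d=2),\qquad \gamma=\lim_{n\to\infty}\frac{\partial_s\log\tau_s(n)|_{s=p}}{\log n}\quad(d=3).$$

Thus $f'(s_c+)>0$ if and only if $d\ge6$. The restriction of $f$ to $(s_c,1)$ continues analytically to a neighbourhood of $s_c$ if and only if $d\in\{2,4\}$. For $q=1$, the numerator in the formula for $\gamma$ is $1/p$ times the expected number of pivotal edges on $\mathcal L$, given $0\leftrightarrow n\mathbf e_1$, in homogeneous percolation.

**Theorem 2.** For every $s\in[0,s_c]$ there is $\psi(s)\in(0,\infty)$ such that $\tau_s(n)\sim\psi(s)\rho_ne^{-\xi n}$, where $\rho_n$ is as follows.

| | $d=2$ | $d=3$ | $d=4$ | $d=5$ | $d\ge6$ |
|---|---|---|---|---|---|
| $s<s_c$ | $n^{-3/2}$ | $n^{-1}(\log n)^{-2}$ | $n^{-3/2}$ | $n^{-2}$ | $n^{-(d-1)/2}$ |
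| $s=s_c$ | $n^{-1/2}$ | $n^{-1}$ | $n^{-1/2}$ | $1/\log n$ | $1$ |

To my knowledge both theorems are new, apart from the planar Ising case and the case $s=p$ of Theorem 2. The scaling limit of the cluster and the joint dependence on $(p,s)$, also asked about in [FIV], are not treated here.

### Method and credit

The main estimate is a mass gap that holds uniformly up to and including $s_c$ (Proposition 5). It expresses $\tau_s$ through a random walk kernel with an exponentially localized perturbation. The perturbation has no definite sign, and it need not be small. We control its resolvent through the positivity of the full kernel, and use Russo's formula to show that the threshold is crossed transversally.

Several ingredients are borrowed. The skeleton in Section 3 follows [CI, CIV]. Local surgery and Russo's formula were used for this model in [FIV]. The positive expansion of Section 2.2 is of the type used in [IOSV, Appendix A]; see also [OV, AOV]. Section 5 is modelled on threshold expansions for Schrödinger operators [KS]. A homogeneous counterpart of Lemma 4, and the analyticity of $\xi$ in $p$, are proved in [DG1, DG2].

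## 2. Preliminaries

We write $m=d-1$ and denote vertices by $(n,x)\in\mathbb Z\times\mathbb Z^m$. The first coordinate of a vertex $u$ is $u_1$, and $H_k=\{u:u_1=k\}$. The norm $|\cdot|$ is the supremum norm, $\Lambda_n(u)$ is the box of radius $n$ about $u$, and $\partial$ denotes the inner vertex boundary. The constants $C,c>0$ may change from line to line. In Sections 2–4 they do not depend on $s$. We freely use the FKG inequality, monotonicity and the domain Markov property [Gr].

### 2.1 Quoted results and locality

Besides the existence of $s_c$ and the equality $s_c=p$ for $d=2,3$, we use two facts from [OV, Lemma 3.1 and the remark after it]. They rest on [DRT] and hold for every $s\in[0,1)$.

- **(I1)** The function $\xi(s)$ is positive, continuous and nonincreasing, and $\phi_s(u\leftrightarrow v)\le e^{-\xi(s)|u_1-v_1|}$.
- **(I2)** With wired boundary conditions, $\phi^{\rm w}_{s,\Lambda_n(0)}(0\leftrightarrow\partial\Lambda_n(0))$ decays exponentially in $n$.

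Fix $\bar s\in(s_c,1)$. Call a field of edge parameters $(p_e)$ *allowed* if $p_e\le\bar s$ on $\mathcal L$ and $p_e\le p$ elsewhere. Conditioning on some edges being closed sets their parameters to zero, so it preserves this class. Uniformly over allowed fields and over $u$,

$$\phi^{\rm w}_{\Lambda_n(u)}(u\leftrightarrow\partial\Lambda_n(u))\le Ce^{-cn}.\tag{1}$$

Indeed, by monotonicity it suffices to consider the maximal field. If $u$ is at distance more than $\delta n$ from the axis, apply (I2) with $s=p$ in $\Lambda_{\lfloor\delta n\rfloor}(u)$. Otherwise join $u$ to its projection $u'$ on the axis, which by FKG costs a factor at most $e^{C\delta n}$, and apply (I2) in $\Lambda_{\lfloor n/2\rfloor}(u')$. A small $\delta$ gives (1).

Let $S\subset\Lambda$ be finite vertex sets, and let $E$ be an increasing event depending on the edges within $S$. Conditioning on the cluster of $\partial\Lambda$ leaves a free measure on its complement, so

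$$\phi^{\rm w}_\Lambda(E,\ S\not\leftrightarrow\partial\Lambda)\le\phi^{\rm f}_\Lambda(E).\tag{2}$$

By (1) and (2), each allowed field has a unique infinite-volume measure. For a finite edge set $T$, let $W(T)$ be the probability that all edges of $T$ are closed.

**Lemma 3.** If two allowed fields differ only at distance at least $n$ from $T$, then the corresponding probabilities satisfy $|\log W(T)-\log W'(T)|\le C|T|e^{-cn}$.

*Proof.* For a single edge, both probabilities are at least $1-\bar s$. For large $n$, both lie between the wired and free probabilities in a box of radius $n-2$ around the edge. These differ by at most $Ce^{-cn}$, by (1) and (2). For general $T$, close the edges one at a time. ∎

### 2.2 A positive expansion

Fix an allowed field and finite edge sets $T_1,\dots,T_N$. Write $W[i,j]=W(T_i\cup\dots\cup T_j)$, with $W[i,j]=1$ for $j<i$. For $i<j$ put

$$\Phi_{ij}=\log\frac{W[i,j]\,W[i+1,j-1]}{W[i+1,j]\,W[i,j-1]}.$$

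Given that $T_{i+1},\dots,T_{j-1}$ are closed, closing $T_j$ multiplies the probability that $T_i$ is closed by $e^{\Phi_{ij}}$. By FKG and Lemma 3,

$$0\le\Phi_{ij}\le C|T_i|e^{-c\operatorname{dist}(T_i,T_j)}.\tag{3}$$

Telescoping gives $W[1,N]=\prod_iW(T_i)\prod_{i<j}e^{\Phi_{ij}}$.

Call a pair $i<j$ an *arc*. It *covers the gaps* $i,\dots,j-1$. Define

$$\kappa(T_1,\dots,T_N)=\prod_iW(T_i)\sum_\Gamma\prod_{ij\in\Gamma}(e^{\Phi_{ij}}-1),$$

where $\Gamma$ ranges over the sets of arcs that cover all the gaps $1,\dots,N-1$. Equivalently,

$$\kappa(T_1,\dots,T_N)=W[1,N]\;\mathbf P(\text{all gaps are covered}),\tag{4}$$

where under $\mathbf P$ the arcs are present independently with probabilities $1-e^{-\Phi_{ij}}$.

Expand $\prod_{i<j}(1+(e^{\Phi_{ij}}-1))$ and split each term at its uncovered gaps. Since $\Phi_{ij}$ depends only on $T_i,\dots,T_j$, this gives the first identity below. The second follows by inclusion–exclusion.

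$$W[1,N]=\sum_{\mathcal P}\prod_{[i,j]\in\mathcal P}\kappa(T_i,\dots,T_j),\qquad \kappa(T_1,\dots,T_N)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}\prod_{[i,j]\in\mathcal P}W[i,j].\tag{5}$$

Here $\mathcal P$ ranges over the $2^{N-1}$ partitions of $\{1,\dots,N\}$ into intervals. In particular, $\kappa$ is unchanged when the sequence is reversed.

### 2.3 Complex values of $s$

Write $W_s$ for $W$ under $\phi_s$. The next lemma is trivial when $q=1$.

**Lemma 4.** There is a complex disc $\mathbb D_0$ centred at $s_c$ to which all the functions $s\mapsto W_s(T)$ extend holomorphically, with $|W_s(T)|\le C^{|T|}$.

*Proof.* Index the edges of $\mathcal L$ by $\mathbb Z$, write $W=W_{s_c}$, and put $1+\eta=\frac{s_c(1-s)}{s(1-s_c)}$. Changing the parameter from $s_c$ to $s$ on a finite interval $I$ reweights the measure by $\prod_{i\in I}(1+\eta\mathbf 1_{i\text{ closed}})$. The probability that $T$ is closed becomes

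$$W(T)\frac{Z_I(T)}{Z_I(\varnothing)},\qquad\text{where}\quad Z_I(T)=\sum_{S\subset I}\eta^{|S|}\frac{W(S\cup T)}{W(T)}.$$

For real $s$ near $s_c$, this tends to $W_s(T)$ as $I\uparrow\mathbb Z$, by Lemma 3. By Vitali's theorem it suffices to show, for small complex $\eta$ and uniformly in $I$, $T$ and the edge $e$, that

$$Z_I(T)\ne0\qquad\text{and}\qquad|Z_I(T\cup\{e\})/Z_I(T)|\le C.$$

For $S=\{i_1<\dots<i_k\}$, let $\kappa_T(S)=\kappa(\{i_1\},\dots,\{i_k\})$, computed conditionally on $T$ being closed. For an interval $J$, let $\nu_T(J)=\sum\eta^{|S|}\kappa_T(S)$, the sum being over $S$ with $[i_1,i_k]=J$. By (5), $Z_I(T)$ is the sum of $\prod_J\nu_T(J)$ over all families of disjoint intervals in $I$.

If all gaps are covered, then $\sum(i_b-i_a)\ge i_k-i_1$, where the sum is over the arcs $ab$ present. The exponential Markov inequality, (3) and (4) give $\kappa_T(S)\le C^ke^{-c|J|}$. Hence, for small $\eta$,

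$$|\nu_T(J)|\le C|\eta|e^{-c|J|}.$$

By (5) and Lemma 3, also $|\nu_{T\cup\{e\}}(J)-\nu_T(J)|\le C^{|J|}e^{-c\operatorname{dist}(e,J)}$. A weighted geometric mean of the two bounds gives a small $\delta>0$, independent of $\eta$, with

$$|\nu_{T\cup\{e\}}(J)-\nu_T(J)|\le Ce^{-2\delta(|J|+\operatorname{dist}(e,J))}.$$

For small $\eta$, every convex combination $\nu$ of $\nu_T$ and $\nu_{T\cup\{e\}}$ satisfies $\sum_{J\ni i}|\nu(J)|e^{\delta|J|}\le1-e^{-\delta}$ for all $i$. Its partition functions on subsets $I'\subset I$ obey

$$Z_{I'}=Z_{I'\setminus\{i\}}+\sum_{J:\ i\in J\subset I'}\nu(J)Z_{I'\setminus J}.$$

Induction on $|I'|$, as in [GK], gives $|Z_{I'}|\ge e^{-\delta}|Z_{I'\setminus\{i\}}|>0$. Therefore

$$|\partial\log Z_I/\partial\nu(J)|=|Z_{I\setminus J}/Z_I|\le e^{\delta|J|}.$$

Integrating along the segment from $\nu_T$ to $\nu_{T\cup\{e\}}$ bounds the change in $\log Z_I$ by $C\sum_Je^{-\delta|J|-2\delta\operatorname{dist}(e,J)}\le C$. ∎

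## 3. A mass gap up to the threshold

An *animal* $A$ is a finite connected subgraph of $\mathbb Z^d$. Let $|A|$ be its number of vertices, and let $\bar A$ be the set of all lattice edges touching it. Put $\theta_e=p_e/(1-p_e)$. The open cluster $\mathcal C_u$ of a vertex $u\in A$ satisfies

$$\phi_s(\mathcal C_u=A)=q^{1-|A|}\,W_s(\bar A)\prod_{e\in A}\theta_e.\tag{6}$$

A *marked animal* is a triple $(A,u,v)$ with $u,v\in A$ and $u_1\le v_1$. A level $k\in[u_1,v_1)$ is a *cut* if exactly one edge of $A$ joins $H_k$ to $H_{k+1}$. Deleting the cut edges leaves animals $A_1,\dots,A_N$, ordered from left to right. Define

$$w_s(A,u,v)=q^{-|A|}\,\kappa(\bar A_1,\dots,\bar A_N)\prod_{e\in A}\theta_e=q^{-1}\phi_s(\mathcal C_u=A)\,\mathbf P(\text{all gaps are covered}).\tag{7}$$

**Proposition 5.** Uniformly in $s\in[0,s_c]$, $u\in\mathbb Z^d$ and $\ell\ge1$,

$$\sum_{A,v:\ |A|=\ell}e^{\xi(v_1-u_1)}w_s(A,u,v)\le Ce^{-c\ell}.$$

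*Proof.* **Step 1: a skeleton.** Let $\|(n,x)\|=\max(|n|,|x|/M_0)$. By (I1) and (1), we can choose the integer $M_0$ so large that $\phi_s(x\leftrightarrow y)\le Ce^{-\xi\|x-y\|}$ for all vertices $x,y$. Let $B_D(x)$ be the $\|\cdot\|$-ball whose radius is a large integer $D$. Put $\varrho=\lfloor\sqrt D\rfloor$ and $D'=D+\varrho+1$.

We first record a decoupling bound. Let $E$ be an increasing event depending on the edges within a set $S\subset B_D(x)$. Let $F$ depend on edges at distance more than $\varrho$ from $S$. For large $D$,

$$\phi_s(E\cap F)\le2\phi_s(E)\phi_s(F).\tag{8}$$

To see this, let $\Lambda$ be the $\varrho$-neighbourhood of $S$, so that $\phi_s(E\mid F)\le\phi^{\rm w}_\Lambda(E)$. A path from $S$ to $\partial\Lambda$ visits a vertex $y$ at distance $\lfloor\varrho/2\rfloor$ from $S$, and leaves the box $\Lambda_{\lfloor\varrho/3\rfloor}(y)\subset\Lambda\setminus S$. By (1),

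$$\phi^{\rm w}_\Lambda(S\leftrightarrow\partial\Lambda\mid E)\le CD^de^{-c\varrho}\le\tfrac12.$$

Now (2) gives $\phi^{\rm w}_\Lambda(E)\le2\phi_s(E)$, which proves (8).

Set $x^0=u$ and $U_j=\bigcup_{i<j}B_{D+\varrho}(x^i)$. Let $E_j(x)$ be the event that $x$ is joined within $B_D(x)\setminus U_j$ to a vertex at $\|\cdot\|$-distance $D$ from $x$. A *candidate* at step $j\ge1$ is a vertex $x\in\mathcal C_u\setminus U_j$, adjacent to $U_j$, for which $E_j(x)$ occurs. Let $x^j$ be the lexicographically first candidate, and stop when there is none. This produces the skeleton $x^0,\dots,x^{N_*}$.

The set of skeleton points determines their order. Indeed, every skeleton point outside $U_j$ and adjacent to it is a candidate at step $j$, so $x^j$ is the first such point. Each $x^j$, $j\ge1$, is within $\|\cdot\|$-distance $D'$ of an earlier point. Counting connected sets in a graph of degree at most $CD^d$, we find at most $(CD^d)^k$ possible skeletons with $N_*=k$.

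The sets $B_D(x^j)\setminus U_j$ are more than $\varrho$ apart. So (8) gives $\phi_s(N_*=k)\le(CD^{2d}e^{-\xi D})^k$. Fix $D$ so large that this implies

$$\phi_s(N_*D'\ge y)\le Ce^{-0.995\,\xi y}\qquad(y\ge0).\tag{9}$$

Every vertex of $\mathcal C_u$ is within $\|\cdot\|$-distance $D+D'\le3D$ of the skeleton. For a vertex outside $U_{N_*+1}$, consider an open path to it from $u$, after its last visit to $U_{N_*+1}$. The first vertex of this portion is not a candidate, so the portion stays within distance $D$ of that vertex.

It follows that $\phi_s(|\mathcal C_u|\ge\ell)\le Ce^{-c\ell}$. Write $n=v_1-u_1$. For large $M$, the terms with $n\le\ell/M$ therefore contribute at most $Ce^{-c\ell}$ to the sum. There are at most $(2\ell+1)^d$ choices of $v$. It thus suffices to fix $v$ with $n$ large and $\ell/M<n\le\ell$, and to prove

$$\sum_{|A|=\ell}w_s(A,u,v)\le Ce^{-(\xi+c)n}.\tag{10}$$

Call an event *negligible* if its probability satisfies a bound of this form.

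**Step 2: many narrow levels.** In this step, lengths and distances refer to $\|\cdot\|$. Call a level $k\in[u_1,v_1)$ *narrow* if $\mathcal C_u\cap H_k$ has diameter at most $21D$. By (9), the event $N_*D'>1.01n$ is negligible. We claim that outside this event, if $v\in\mathcal C_u$, there are at least $n/(20D)$ narrow levels.

Join each $x^j$, $j\ge 1$, to a nearest earlier skeleton point by a segment, and join $v$ to a nearest skeleton point. The union $\mathcal T\subset\mathbb R^d$ is connected and has length at most $1.02n$.

Between $H_{u_1}$ and $H_{v_1}$ take $\lfloor n/(12D)\rfloor$ disjoint open slabs of width $12D$, with boundaries at integer levels. Each is crossed by a simple curve in $\mathcal T$, of length at least $12D$. Hence at most $0.02n/D+12$ slabs contain length $13D$ or more of $\mathcal T$. For large $n$, at least $n/(20D)$ slabs remain.

Consider a remaining slab and its crossing curve. Let $y\in\mathcal C_u$ lie at the middle level, and choose $x\in\mathcal T$ within $3D$ of $y$. The ball of radius $D$ about $x$ lies in the slab and contains length at least $D$ of $\mathcal T$. It must therefore meet the crossing curve. So $y$ is within $4D$ of a curve of diameter at most $13D$, and the middle level is narrow.

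**Step 3: many cuts.** Fix a set $J$ of levels. Let $\mathcal A_J$ be the set of animals that contain $u$ and $v$, have cut set $J$, and have at least $n/(20D)$ narrow levels.

Let $A\in\mathcal A_J$, and let $k\notin J$ be narrow. By a fixed rule, choose a box $Q\subset\mathbb Z^m$ of radius $21DM_0+1$, with centre $y\ne0$, such that $A\cap H_k\subset\{k\}\times Q$. The *surgery at $k$* adds all vertices and edges of $\{k\}\times Q$ and $\{k+1\}\times Q$. It then replaces the edges between $H_k$ and $H_{k+1}$ by the single edge at $y$.

Let $A^S$ be the result of the surgeries at a set $S$ of such levels, with all boxes chosen from $A$. Then $A^S$ is connected, contains all vertices of $A$, and has cut set exactly $J\cup S$. No edge of $\mathcal L$ is added. So (6) gives

$$\phi_s(\mathcal C_u=A^S)\ge c_1^{|S|}\phi_s(\mathcal C_u=A),$$

with $c_1>0$ independent of $s$.

Given $J$, the animal $A^S$ determines $S$, and its new cut edges determine the boxes. It therefore has at most $C_1^{|S|}$ preimages $(A,S)$. Summing over $A$ and $S$ gives

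$$\phi_s(\mathcal C_u\in\mathcal A_J)\,(1+c_1/C_1)^{n/(20D)-|J|}\le\phi_s(u\leftrightarrow v)\le e^{-\xi n}.$$

There are at most $e^{C\delta\log(1/\delta)n}$ sets $J$ with $|J|\le\delta n$. Hence, for small $\delta$, the event that $u\leftrightarrow v$ with at most $\delta n$ cuts is negligible.

**Step 4: an uncovered gap.** It remains to treat animals with $N>\delta n$ pieces and $|A|<Mn$. By (3), they satisfy

$$\Phi_{ij}\le C|A_i|e^{-2c_2(j-i)},\qquad\sum_i|A_i|\le CN,$$

for some $c_2>0$. Call an arc *long* if $j-i>h$, and *short* otherwise. Let $Y$ be the sum of $j-i$ over the long arcs present. Then $\mathbf Ee^{c_2Y}\le\exp(CNe^{-c_2h})$. For a large fixed $h$, it follows that $\mathbf P(Y\ge N/4)\le e^{-cN}$.

Put $\Psi_k=\sum_{i\le k<j}\Phi_{ij}$. Since $\sum_k\Psi_k\le C_2N$, all but $N/4$ of the gaps have $\Psi_k\le4C_2$.

Condition on the long arcs, and suppose $Y<N/4$. At least $N/2-1$ gaps have $\Psi_k\le4C_2$ and are not covered by a long arc. Choose at least $(N/2-1)/h$ of them at mutual distance at least $h$. No short arc covers two chosen gaps. These gaps are therefore uncovered independently, each with probability at least $e^{-4C_2}$.

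Thus $\mathbf P(\text{all gaps are covered})\le Ce^{-cn}$. Together with (7) and (I1), this proves (10). ∎

## 4. The renewal kernel

For $x\in\mathbb Z^m$, let $\theta(x)$ be the value of $\theta_e$ on the edge from $(0,x)$ to $(1,x)$. It vanishes only when $s=0$ and $x=0$. Define

$$\begin{aligned}
a_n&=e^{\xi n}\sum_Aw_s(A,0,n\mathbf e_1)&&(n\ge0),\\
b_n(x)&=e^{\xi n}\sqrt{\theta(x)}\sum_{A\subset(-\infty,n]\times\mathbb Z^m}w_s(A,0,(n,x))&&(n\ge0),\\
K^s_n(x,y)&=e^{\xi n}\sqrt{\theta(x)\theta(y)}\sum_{A\subset[1,n]\times\mathbb Z^m}w_s(A,(1,x),(n,y))&&(n\ge1),
\end{aligned}$$

and put $V_n=K_n^s-K_n^p$. Write $a(z)=\sum a_nz^n$, and define $b(z)$, $K^s(z)$ and $V(z)$ similarly.

By reflection, $K_n^s$ is symmetric. Taking for $A$ a path inside one hyperplane shows that

$$b_0(x)>0\quad\text{and}\quad K^s_1(x,y)>0\qquad\text{whenever }\theta(x)\theta(y)>0.\tag{11}$$

Sum (6) over the animals containing $0$ and $n\mathbf e_1$, and expand $W_s(\bar A)$ by the first identity in (5). Each term is a sequence of marked animals that occupy disjoint ranges of levels and are joined by single edges. We call these edges *junctions*. Conversely, each such sequence arises exactly once. Share the weight $\theta$ of each junction between its two neighbours, and reflect the last animal. This gives an identity of series with nonnegative coefficients:

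$$\hat\tau_s(z):=\sum_{n\ge0}\tau_s(n)e^{\xi n}z^n=q\,a(z)+qe^\xi z\,\langle b(z),G^s(z)b(z)\rangle,\qquad G^s=\sum_{j\ge0}(K^s)^j.\tag{12}$$

Here $\langle\cdot,\cdot\rangle$ is the bilinear pairing on $\mathbb Z^m$. The radius of convergence of $\hat\tau_s$ is $e^{-f(s)}$.

**Proposition 6.** The coefficients above extend holomorphically in $s$ to a common disc $\mathbb D$ centred at $s_c$. There is $c_0>0$ such that, for $s\in[0,s_c]\cup\mathbb D$,

$$|a_n|\le Ce^{-2c_0n},\qquad|b_n(x)|\le Ce^{-2c_0(n+|x|)},$$

$$|K^s_n(x,y)|\le Ce^{-2c_0(n+|x-y|)},\qquad|V_n(x,y)|\le Ce^{-2c_0(n+|x|+|y|)}.$$

*Proof.* Let $F(s)$ be the contribution of the animals with $\ell$ vertices to one of the four quantities. Put $\ell'=\ell$ in the first three cases, and $\ell'=\ell+|x|$ in the last. We claim that $|F(s)|\le Ce^{-c\ell'}$ on $[0,s_c]$.

In the first three cases this is Proposition 5. In the last case, Proposition 5 gives $|F|\le Ce^{-c\ell}$, which suffices if $|x|\le2\ell+4$. Otherwise the relevant animals, of which there are at most $C^\ell$, are at distance more than $|x|/2+2$ from the axis. Lemma 3 and the second identity in (5) then give $|F|\le C^\ell e^{-c|x|}$. A weighted geometric mean of the two bounds proves the claim.

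By Lemma 4 and (5), $F$ is holomorphic and bounded by $C^{\ell'}$ on $\mathbb D_0$, after shrinking that disc if necessary. Let $\Sigma\subset\mathbb D_0$ be a segment $[s_1,s_c]$ with $0<s_1<s_c$. Let $\omega(s)$ be its harmonic measure in $\mathbb D_0\setminus\Sigma$. The two-constants theorem gives

$$|F(s)|\le(Ce^{-c\ell'})^{\omega(s)}\,(C^{\ell'})^{1-\omega(s)}.$$

Since $\omega(s)\to1$ as $s\to s_c$, we get $|F|\le Ce^{-c\ell'/2}$ on a disc $\mathbb D$ that does not depend on $F$. Now sum over $\ell$, noting that the two marked vertices are at distance less than $\ell$. ∎

The kernel $K^p$ is translation invariant. Moreover, **$K^p(1)$ is stochastic**. Indeed, if its row sum were less than $1$, then (12) would converge for some $z>1$. If its row sum exceeded $1$, the same would hold for $K^p(z)$ at some $z<1$. The return probabilities of a symmetric random walk with exponential tails decay only polynomially, so (12) would diverge at that $z$. Both alternatives contradict $f(p)=0$.

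## 5. The resolvent

### 5.1 Singularity analysis

A *$\Delta$-domain* is a set $\{|z|<1+\delta,\ z\ne1,\ |\arg(z-1)|>\varphi\}$ with $\delta>0$ and $\varphi<\pi/2$. Put $L(z)=z^{-1}\log\frac1{1-z}$. We use the following standard facts [FS, §§VI.2–VI.3]. First,

$$[z^n](1-z)^\alpha L^\beta\sim\begin{cases}n^{-\alpha-1}(\log n)^\beta/\Gamma(-\alpha),&\alpha\notin\{0,1,2,\dots\},\\(-1)^\alpha\alpha!\,\beta\,n^{-\alpha-1}(\log n)^{\beta-1},&\alpha\in\{0,1,2,\dots\},\ \beta\ne0.\end{cases}\tag{13}$$

Second, a function that is holomorphic in a $\Delta$-domain and is $O(|1-z|^\alpha|L|^\beta)$ as $z\to1$ has coefficients $O(n^{-\alpha-1}(\log n)^\beta)$. The same holds with $o$ in place of $O$. We refer to this as *transfer*.

Put $\chi(t)=t\log(1/t)$ if $d=3$, and $\chi=0$ otherwise. Call a holomorphic function $F$ on the unit disc, with values in a Banach space, *tame* if both of the following hold.

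- $F$ continues holomorphically across every point of the unit circle other than $1$.
- For small $t$ with $\operatorname{Re}t>0$, one has $F(e^{-t})=\mathcal F(t,\zeta(t),\chi(t))$, where $\mathcal F$ is holomorphic near $0\in\mathbb C^3$.

A tame function is continuous on the closed disc and extends to a $\Delta$-domain. Write $F^\sharp=\partial_\zeta\mathcal F(0)$. Let $\sigma_n$ denote the sequence in the row $s<s_c$ of Theorem 2.

**Lemma 7.** There is a real $c_d\ne0$, negative for $d\le5$, such that every scalar tame function satisfies

$$[z^n]F=(c_dF^\sharp+o(1))\,\sigma_n.$$

In particular, $F^\sharp$ does not depend on the choice of $\mathcal F$.

*Proof.* For $d\ne3$, put $\alpha=|d-3|/2$. Let $\beta=0$ for even $d$, and $\beta=1$ for odd $d$. Taylor expansion gives

$$F=\text{polynomial}+F^\sharp(1-z)^\alpha L^\beta+O(|1-z|^{\alpha+1/2}).$$

For $d=3$ it gives $F=F(1)+F^\sharp L^{-1}+\text{const}\cdot L^{-2}+O(|L|^{-3})$. Apply (13) and transfer. ∎

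### 5.2 The homogeneous resolvent

Let $X$ and $Y$ be the spaces of functions on $\mathbb Z^m$ with the norms

$$\|g\|_X=\sup_xe^{-c_0|x|}|g(x)|,\qquad\|g\|_Y=\sum_xe^{c_0|x|}|g(x)|.$$

The space $\mathcal B$ of bounded operators $Y\to X$ consists of the kernels bounded by a multiple of $e^{c_0(|x|+|y|)}$. By Proposition 6, for $|z|<e^{2c_0}$:

- $b(z)\in Y$;
- $K^s(z)$ is bounded on both $X$ and $Y$;
- $V(z)$ is bounded from $X$ to $Y$.

All three are holomorphic in $z$, and jointly in $(s,z)$ for $s\in\mathbb D$.

Fix $x_*\in\mathbb Z^m\setminus\{0\}$, and let $P$ be multiplication by the indicator of $x_*$. For small $z$, define

$$R^s(z)=(1+P-K^s(z))^{-1},\qquad r(s,z)=R^s(z)(x_*,x_*).$$

For real $s$, the kernel $R^s$ is symmetric and has nonnegative Taylor coefficients. Also $r(s,0)=1/2$. Since $P$ has rank one,

$$G^s=R^s+\frac{R^sPR^s}{1-r},\qquad R^s=G^s-\frac{G^sPG^s}{1+G^s(x_*,x_*)}.\tag{14}$$

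So (12) becomes

$$\hat\tau_s=F_0+\frac{F_1}{1-r},\qquad F_0=qa+qe^\xi z\langle b,R^sb\rangle,\qquad F_1=qe^\xi z\,\big((R^sb)(x_*)\big)^2.\tag{15}$$

For real $s$ and $z>0$, this holds in $[0,\infty]$ if $1/(1-r)$ is read as $\sum_jr^j$. Moreover $F_1>0$, by (11).

**Lemma 8.** $R^p$ is a tame $\mathcal B$-valued function, and $(R^p)^\sharp\ne0$.

*Proof.* Let $\hat K(z,k)=\sum_xK^p(z)(0,x)e^{ik\cdot x}$. For $|z|<1$,

$$G^p(z)(x,y)=\int_{[-\pi,\pi]^m}\frac{e^{ik\cdot(x-y)}}{1-\hat K(z,k)}\,\frac{dk}{(2\pi)^m}.$$

For $|z|\le1$ we have $|\hat K|\le1$. By (11), $\hat K=1$ only at $(z,k)=(1,0)$. Hence $G^p$ continues across the unit circle away from $1$, and $\operatorname{Re}G^p(x_*,x_*)\ge0$ on the closed disc away from $1$. By (14), $R^p$ has the same continuation.

By the implicit function theorem, near $(t,k)=(0,0)$ we can write

$$1-\hat K(e^{-t},k)=(t+E(k))\,U(t,k).$$

Here $E$ and $U$ are real-analytic, and $U(0,0)>0$. By symmetry and (11), $E$ has a nondegenerate minimum $E(0)=0$. The analytic Morse lemma gives coordinates in which $E$ is the squared Euclidean norm.

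Split the integral at a small ball of radius $\delta$ in these coordinates. The outer part is holomorphic at $t=0$. In polar coordinates, the inner part is

$$\int_0^\delta\frac{H(t,\varrho^2)}{t+\varrho^2}\,\varrho^{m-1}\,d\varrho,$$

because the spherical average of an analytic function is even in the radius. For small $\delta$, the function $H$ is $\mathcal B$-valued and holomorphic on the polydisc of radius $4\delta^2$, since the complex values of $k$ involved are small. Also $H(0,0)$ is a positive multiple of the all-ones kernel $\mathbf J$.

Replacing $H(t,\varrho^2)$ by $H(t,-t)$ changes the integral by a function holomorphic at $t=0$. Up to such functions, $\int_0^\delta\varrho^{m-1}(t+\varrho^2)^{-1}d\varrho$ equals

$$\tfrac\pi2(-t)^{(m-1)/2}\,t^{-1/2}\quad(m\text{ odd}),\qquad\tfrac12(-t)^{m/2-1}\log(1/t)\quad(m\text{ even}).$$

For $d\ge4$, it follows that $G^p$ is tame and that $(G^p)^\sharp$ is a nonzero multiple of $\mathbf J$. By (14), $R^p$ is tame. Since $r=1-1/(1+G^p(x_*,x_*))$, we have $r^\sharp\ne0$.

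For $d=2,3$, it follows that $G^p=h_0\zeta^{-1}\mathbf J+\tilde G$, where $h_0>0$ and $\tilde G$ is holomorphic in $(t,\zeta,\chi)$. Write

$$R^p(x,y)=\frac{G^p(x,y)\big(1+G^p(x_*,x_*)\big)-G^p(x,x_*)G^p(x_*,y)}{1+G^p(x_*,x_*)}.$$

The terms in $\zeta^{-2}$ cancel in the numerator. Multiplying numerator and denominator by $\zeta$ shows that $R^p$ is tame, with $r^\sharp=-1/h_0$. ∎

### 5.3 The resolvent with the defect

**Proposition 9.** For each $s\in[0,s_c]$, the function $R^s$ is tame, $r(s,1)\le1$, and $c_d\,r(s,\cdot)^\sharp>0$. The function $R^s$ is also tame for complex $s$ near $s_c$. There its continuation, and its representation in the variables $(t,\zeta,\chi)$, are jointly holomorphic in $s$ and the other variables.

*Proof.* Fix $s\in[0,s_c]$. Since $\hat\tau_s(z)<\infty$ for $0<z<1$, formula (15) gives $r(s,z)<1$ there. Hence $r(s,1)\le1$.

**An a priori bound.** Put $Q=(1+P)^{-1/2}K^s(1)(1+P)^{-1/2}$. This kernel is symmetric and nonnegative, and $\sum_jQ^j(x_*,x_*)=2r(s,1)\le2$.

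By the local central limit theorem, we can fix a large integer $h$ such that $K^p(1)^{h^2}(0,v)>e^{-c_0h}$ for all $|v|\le h$. As $|x|\to\infty$, the kernel $Q(x+\cdot,x+\cdot)$ converges pointwise to $K^p(1)$. By Fatou's lemma, there is $h'>h$ such that

$$Q^{h^2}(x,x+v)\ge e^{-c_0h}\qquad\text{for }|x|>h',\ |v|\le h.$$

Start from any $x$ with $\theta(x)>0$. Reduce its norm by $h$ at a time until it is at most $h'$, and then jump to $x_*$ using (11). This gives an integer $j(x)$ with $Q^{j(x)}(x,x_*)\ge ce^{-c_0|x|}$. Now

$$Q^{j(x)}(x_*,x)\Big(\sum_iQ^i(x,y)\Big)Q^{j(y)}(y,x_*)\le\sum_iQ^i(x_*,x_*)\le2.$$

Therefore $R^s(1)(x,y)\le Ce^{c_0(|x|+|y|)}$. If $\theta(x)=0$, the row and column of $x$ in $Q$ vanish, and the bound is trivial. Since the Taylor coefficients are nonnegative, $R^s(z)$ is holomorphic and bounded in $\mathcal B$ on the unit disc.

**Tameness.** The identities

$$R^s-R^p=R^pVR^s=R^sVR^p$$

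hold for small $z$, and hence on the unit disc. They show that $1-R^pV$ is invertible on $X$, with inverse $1+R^sV$. These inverses are uniformly bounded, and $1-R^pV$ is norm continuous on the closed disc. So it is invertible for all $|z|\le1$, and

$$R^s=(1-R^pV)^{-1}R^p\tag{16}$$

is tame by Lemma 8. By compactness, invertibility on the closed disc persists for complex $s$ near $s_c$. Thus (16) also proves the assertions about such $s$.

**Positivity.** Differentiating (16) in $\zeta$ gives

$$(R^s)^\sharp=(1-R^pV)^{-1}\,(R^p)^\sharp\,(1+VR^s),$$

with the outer factors evaluated at $z=1$. Both outer factors are invertible, the inverse of the last being $1-VR^p$. So the symmetric kernel $S=c_d(R^s)^\sharp$ is nonzero. Its entries are nonnegative by Lemma 7.

Differentiating $(1+P)R^s=1+K^sR^s$ in $\zeta$ gives $(1+P)S=K^s(1)S$. In particular, a positive entry $S(x,y)$ must have $\theta(x)\theta(y)>0$. Applying the identity on both sides of $S$, and using (11), we obtain

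$$4S(x_*,x_*)\ge K^s(1)(x_*,x)\,S(x,y)\,K^s(1)(y,x_*)>0.\qquad∎$$

It follows that $F_0$ and $F_1$ in (15) are tame, with the same holomorphic dependence on $s$.

## 6. Proofs of the theorems

**Lemma 10.** One has $r(s_c,1)=1$ and $B:=\partial_sr(s_c,1)>0$. For $0\le s<s_c$, one has $r(s,1)<1$.

*Proof.* Suppose $r(s_c,1)<1$. Then $r(s,1)<1$ for some $s>s_c$ close to $s_c$, and (15) gives $\hat\tau_s(1)<\infty$. This contradicts $f(s)>0$. So $r(s_c,1)=1$.

Now work at $s=s_c$, and let $E=\{0\leftrightarrow n\mathbf e_1\}$. By monotonicity, the derivative of $\tau_s(n)$ is at least the derivative obtained by varying only the $n$ edges of $\mathcal L$ between $0$ and $n\mathbf e_1$. Summing over these edges,

$$\partial_s\tau_s(n)\ge\frac1{s(1-s)}\sum_e\operatorname{Cov}(\mathbf 1_E,\mathbf 1_{e\text{ open}})\ge\sum_e\phi_s(e\text{ is open and pivotal for }E).$$

For the second inequality, split $E$ into the event that it occurs without using $e$ and the event that $e$ is open and pivotal. The first contributes a nonnegative covariance, by FKG. The second contributes its probability times $\phi_s(e\text{ closed})\ge1-s$.

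Every junction in the expansion (12) is open and pivotal. Counting only the junctions on $\mathcal L$, and then using (14), we get for $0<z<1$

$$\partial_s\hat\tau_s(z)\ge qe^\xi z\,\big((G^sb)(0)\big)^2\ge\frac{F_1\,R^s(0,x_*)^2}{(1-r)^2}.$$

The derivatives exist and may be taken termwise, because (15) is jointly holomorphic near $\{s_c\}\times\{|z|<1\}$. On the other hand,

$$\partial_s\hat\tau_s=\partial_sF_0+\frac{\partial_sF_1}{1-r}+\frac{F_1\,\partial_sr}{(1-r)^2}.\tag{17}$$

Multiply by $(1-r)^2$ and let $z\uparrow1$. This gives $B\ge R^{s_c}(1)(0,x_*)^2$, which is positive by (11).

Consequently $r(s,1)<1$ and $\hat\tau_s(1)<\infty$ for $s$ slightly below $s_c$. By monotonicity, $\hat\tau_s(1)<\infty$ for all $s<s_c$. Then (15) forces $r(s,1)<1$. ∎

Put $\lambda=-r(s_c,\cdot)^\sharp$. By Lemma 7 and Proposition 9, $\lambda\ne0$, and $\lambda>0$ for $d\le5$.

For $d\le5$, both $t$ and $\chi(t)$ are $o(\zeta(t))$. For $d\ge6$ we have $\zeta(t)=o(t)$, so $\mu=\partial_zr(s_c,1)$ is finite. It is positive, because $r$ has nonnegative coefficients and $[z]r=K^s_1(x_*,x_*)/4>0$. Hence, as $z\to1$ in a $\Delta$-domain,

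$$1-r(s_c,z)\sim\begin{cases}\lambda\,\zeta(1-z),&d\le5,\\ \mu\,(1-z),&d\ge6.\end{cases}\tag{18}$$

### Proof of Theorem 2

Let $s<s_c$. Then $|r(s,z)|\le r(s,1)<1$ on the closed disc, so $\hat\tau_s$ is tame. By Lemma 7, $\tau_s(n)e^{\xi n}/\sigma_n$ has a finite limit. By (11) and (15),

$$\tau_s(n)e^{\xi n}\ge c\,[z^{n-1}]r(s,z).$$

So the limit is at least $c\,c_d\,r(s,\cdot)^\sharp$, which is positive by Proposition 9.

Let $s=s_c$. Since $[z]r>0$, the only zero of $1-r$ in the closed disc is $z=1$. Together with (18), this shows that $\hat\tau_{s_c}$ is holomorphic in a $\Delta$-domain. Put $F_*=F_1(1)>0$. Then

$$\hat\tau_{s_c}(z)\sim\begin{cases}(F_*/\lambda)\,(1-z)^{-1/2},&d=2,4,\\ (F_*/\lambda)\,(1-z)^{-1}L^{-1},&d=5,\\ (F_*/\mu)\,(1-z)^{-1},&d\ge6.\end{cases}$$

For $d=3$, expanding one order further gives

$$\hat\tau_{s_c}=(F_*/\lambda)L+\text{const}+O(1/|L|).$$

Now (13) and transfer give the second row of the table. ∎

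### Proof of Theorem 1

For small $\varepsilon=s-s_c>0$, Lemma 10 gives $r(s,1)>1$. By (15), the radius of convergence of $\hat\tau_s$ is the unique root of $r(s,z)=1$ in $(0,1)$. That is,

$$r(s,e^{-f(s)})=1.$$

Also $f(s)\to0$ as $\varepsilon\downarrow0$, by (I1).

By Proposition 9, $r(s,e^{-t})$ is a holomorphic function of $(\varepsilon,t,\zeta,\chi)$. Its derivative in $\varepsilon$ at the origin is $B>0$. The implicit function theorem gives a function $\mathcal E$, holomorphic near $0\in\mathbb C^3$, such that

$$\varepsilon=\mathcal E\big(f,\zeta(f),\chi(f)\big),\qquad\mathcal E(0)=0,\qquad\partial_\zeta\mathcal E(0)=\lambda/B.$$

For $d\ge6$, also $\partial_t\mathcal E(0)=\mu/B$.

**The cases $d=2,4$.** With $y=\sqrt f$, the equation reads $\varepsilon=\mathcal E(y^2,y,0)$. The right side has derivative $\lambda/B>0$ at $y=0$. So $y$ is an analytic function of $\varepsilon$, and $f=(B/\lambda)^2\varepsilon^2+O(\varepsilon^3)$.

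**The case $d=3$.** Both $f$ and $\chi(f)$ are $O(\zeta(f)^3)$. Hence $\varepsilon=(\lambda/B)\zeta+\text{const}\cdot\zeta^2+O(\zeta^3)$. Inverting,

$$\log\frac1f=\frac1{\zeta(f)}=\frac\lambda{B\varepsilon}+\text{const}+O(\varepsilon).$$

**The case $d=5$.** Here $\varepsilon\sim(\lambda/B)f\log(1/f)$, so $f\sim(B/\lambda)\,\varepsilon/\log(1/\varepsilon)$.

**The case $d\ge6$.** Here $\varepsilon=\mathcal E(f,0,0)+(\lambda/B+o(1))\zeta(f)$. Let $g$ be the local inverse of $\mathcal E(\cdot,0,0)$, so that $g'(0)=B/\mu>0$. Then

$$f=g(\varepsilon)-(\lambda/\mu+o(1))\,\zeta(f),\qquad\zeta(f)\sim(B/\mu)^{(d-3)/2}\zeta(\varepsilon).$$

Since $\lambda\ne0$, this is assertion 4.

**The constant $\gamma$.** Let $d\in\{2,3\}$, so that $s_c=p$. At $s=p$, the function (17) is holomorphic in a $\Delta$-domain.

For $d=2$, it is asymptotic to $F_*B\lambda^{-2}(1-z)^{-1}$. Hence

$$e^{\xi n}\,\partial_s\tau_s(n)|_{s=p}\to\frac{F_*B}{\lambda^2},\qquad e^{\xi n}\tau_p(n)\sim\frac{F_*}{\lambda\sqrt{\pi n}}.$$

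So $\gamma=\sqrt\pi\,B/\lambda$, and $c_*=(B/\lambda)^2=\gamma^2/\pi$.

For $d=3$, it equals $F_*B\lambda^{-2}L^2+\text{const}\cdot L+O(1)$. Hence

$$e^{\xi n}\,\partial_s\tau_s(n)|_{s=p}\sim\frac{2F_*B}{\lambda^2}\,\frac{\log n}n,\qquad e^{\xi n}\tau_p(n)\sim\frac{F_*}{\lambda n}.$$

So $\gamma=2B/\lambda$, which gives the exponent in assertion 2. ∎
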